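\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}


\begin{document}

\title{Ribbon concordance and $SL(2,\CC)$ representations of tangles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Given a ribbon concordance from $K_0$ to $K_1$, the Alexander polynomial of $K_0$ divides that of $K_1$, and every $SU(2)$ representation of $K_0$ extends over the concordance. We show that the $A$-polynomial of $K_0$ need not divide that of $K_1$. In fact, apart from the abelian factor $L-1$, any factor involving $L$ of any $A$-polynomial can be lost along a ribbon concordance. The proof cuts both knots along a sphere and controls the restriction of the representations of the common tangle to that sphere.
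\end{abstract}

\maketitle

\section{Introduction}

In \cite{Gordon}, Gordon introduced the relation of \emph{ribbon concordance}. One writes $K_0\le K_1$ if the knot $K_1$ is obtained from the split union of $K_0$ and an unlink by fusing the components together with bands. The unlink and the bands can be confined to a 3-ball, which gives decompositions
\begin{equation}\label{decom}
K_0=T\cup_S W_0,\qquad K_1=T\cup_S W_1
\end{equation}
along a punctured 2-sphere $S$, with $W_0$ a trivial tangle. Associated to them are the restriction maps of representation varieties
\begin{equation}\label{restr}
R(T)\longrightarrow R(S)\longleftarrow R(W_i),\qquad i=0,1,
\end{equation}
and a representation of the group of $K_i$ is a pair of representations which agree on $S$.

Much of the structure of $K_0$ is known to survive in $K_1$.
\begin{itemize}
\item The Alexander polynomial of $K_0$ divides that of $K_1$ \cite{Gilmer}. The knot Floer and Khovanov homologies of $K_0$ inject into those of $K_1$ \cite{Zemke,LZ}.
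\item Every representation of the group of $K_0$ in a compact connected Lie group extends over the exterior of the concordance. This rests on the theorem of Gerstenhaber and Rothaus \cite{GR}; see \cite{Gordon,DLVW}. Agol used it to prove that $\le$ is a partial order \cite{Agol}.
\item Consequently, an irreducible factor of the $A$-polynomial $A_{K_0}(M,L)$ of \cite{CCGLS} divides $A_{K_1}$ whenever its zero set contains infinitely many eigenvalue pairs of $SU(2)$ representations of $K_0$.
\end{itemize}

These results lead to the question whether $A_{K_0}$ always divides $A_{K_1}$. The degree argument of \cite{GR} requires compactness, so it does not decide the matter, and to our knowledge the question has remained open. The passage from compact groups to $SL(2,\CC)$ is also the first obstacle in the obvious approach to Gordon's question whether the Gromov norm is monotone under $\le$.

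In this article we show that the answer is \emph{no}, and that no factor involving $L$ is protected except the abelian one.

\medskip

\noindent{\bf Theorem \ref{main}.} {\em Let $J$ be any knot, and let $P_1,\dots,P_s$ be the irreducible factors of $A_J$ which involve $L$, other than $L-1$. There are knots $K_0\le K_1$ such that every $P_i$ divides $A_{K_0}$ and no $P_i$ divides $A_{K_1}$.}

\medskip

For example, there is a ribbon concordance along which the trefoil factor $LM^6+1$ disappears. Taking $J$ to be a connected sum of many trefoils shows that one ribbon concordance can lose arbitrarily many factors.

The decomposition \eqref{decom} resembles that of Fukumoto, Kirk, and Pinz\'on-Caicedo \cite{FKP}, who build on \cite{HHK}. They cut a knot along a sphere into a trivial tangle and its complement, and determine the image of the restriction map for the complementary tangle. They work with traceless $SU(2)$ representations of 2-stranded tangles, and close by proposing an $SL(2,\CC)$ version. Here we prescribe the relevant part of the image of $R(T)$ in \eqref{restr} and build $T$ to fit. The building block is a 2-stranded tangle whose relevant representations restrict to reducible representations of its Conway sphere. These are the analogues of the corners of the pillowcase.

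There are two difficulties. One is to find representations of $K_0$ which do not extend over the concordance. The other, more serious, is that $K_1$ has many representations unrelated to the concordance, and any of them might restore the factor $P_i$.

\medskip

The article is organized as follows. Section \ref{sec:tangles} fixes notation and describes the tangles $W_1$. Section \ref{sec:eq} deals with the first difficulty, by exhibiting an equation of exponent sum one with no solution in $PSL(2,\CC)$. Sections \ref{sec:twist} and \ref{sec:clamp} deal with the second. We show that after generic twisting along circles, the traces of those circles are constant along any family of representations contributing $P_i$, and we arrange the circles so that this constancy imposes any prescribed finite set of relations between meridians. Theorem \ref{main} is proved in Section \ref{sec:proof}. We end with an application to closed 3-manifolds and some questions.

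\section{Representations of tangles}\label{sec:tangles}

A \emph{tangle} is an oriented, properly embedded union of arcs in a 3-ball. For a knot or tangle $T$, let $G(T)$ be the fundamental group of the complement. A \emph{meridian} is a based loop consisting of a tail and a small positive circle around a strand. Given a diagram, we regard a representation as a coloring of the arcs by the images of the Wirtinger generators.

If two adjacent antiparallel strands have colors $x,y$, the \emph{loop} of the pair is the image of the circle around both. Up to inversion it is $xy^{-1}$ or $x^{-1}y$, and so it is trivial exactly when $x=y$. If $x$ and $y$ have the same eigenvalue on a line $\ell\subset\CC^2$, the loop is unipotent and fixes $\ell$.

Two elements of $SL(2,\CC)$ have a common eigenline if and only if their commutator has trace $2$. If $\tr x=\tr y=t$ and $\tau=\tr(xy^{-1})$, then
\begin{equation}\label{comm}
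\tr[x,y]-2=(\tau-2)(\tau+2-t^2).
\end{equation}

For a knot $K$, let $E(K)\subset(\CC^*)^2$ be the set of pairs $(M,L)$ of eigenvalues of the meridian and longitude on a common eigenvector, over all $SL(2,\CC)$ representations of $G(K)$. This is a constructible set of dimension one, defined over $\QQ$. The polynomial $A_K$ is the squarefree polynomial defining the one-dimensional part of its closure \cite{CCGLS}. Reducible representations have $L=1$.

\subsection{Trivial subtangles}
The \emph{standard meridians} of a trivial tangle are the Wirtinger generators of a crossingless diagram. They are the loops dual to a system of disjoint bridge disks. Hence a crossingless diagram may be redrawn with its strands in any positions, order, and orientations, without changing the standard meridians.

\begin{lem}\label{balls}
Let $m_1,\dots,m_k$ be meridians of a knot or tangle $T$, with repetitions allowed.
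\begin{enumerate}
\item Some ball meets $T$ in a trivial tangle with standard meridians $m_1,\dots,m_k$.
\item If $T$ is a tangle in a ball $B$, some ball $\Omega\subset\operatorname{int}B$ meets $T$ in a trivial tangle whose standard meridians include $m_1,\dots,m_k$, in such a way that $\pi_1(\partial\Omega\setminus T)$ surjects onto the group of the part of $T$ outside $\Omega$.
\end{enumerate}
\end{lem}

\begin{proof}
For (1), make the tails disjoint away from the base point and take a regular neighborhood of the tails and the meridian disks.

For (2), pull fingers of $T$ along the tails to get a diagram in which the $m_i$ are Wirtinger generators of distinct arcs. Let $\Omega$ be a ball above the projection plane which contains one overpass for each arc. The rest of $B$ is a collar of $\partial\Omega$, and $T$ meets it in vertical arcs and in arcs parallel into $\partial \Omega$.
\end{proof}

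\subsection{Fusion}\label{fusion}
Fix a knot $K$, meridians $m_1,\dots,m_k$ of $K$, and words $w_1,\dots,w_k$. Each letter of these words is an unknown $x_1,\dots,x_k$, a meridian of $K$, or the inverse of one of these.

By Lemma \ref{balls}(1) there is a ball meeting $K$ in a trivial tangle $W_0$ with the following strands: a strand $s_j$ with meridian $m_j$ for each $j$, and a separate strand, called a \emph{hook}, for each occurrence of a meridian letter in one of the words. The standard meridian of a hook is the meridian named by its letter. Let $T$ be the complementary tangle.

Draw the strands of $W_0$ as short arcs along the edge of the diagram, and draw disjoint round circles $U_1,\dots,U_k$ in the middle. For $j=1,\dots,k$ in turn, draw a flat band from $s_j$ to $U_j$ which reads $w_j$ from right to left, as follows.
\begin{itemize}
\item For a meridian letter, the band crosses over the corresponding hook and comes back under it. The hook is drawn with the orientation which gives the required exponent.
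\item For a letter $x_i^{\pm1}$, the band clips off a small piece of the disk bounded by $U_i$, crossing $U_i$ once over and once under. The order of these crossings gives the exponent.
\item The band crosses $W_0$ and the $U_i$ nowhere else. Its stretch between two consecutive letters is embedded in the plane, and it passes under every piece of band drawn earlier.
\end{itemize}
Fusing along the bands produces a tangle $W_1$. The two edges of a band are antiparallel, so every segment of a band has a loop. The loops along one band are conjugate.

\begin{lem}\label{group}
Let $T'$ be a tangle with the same oriented endpoints as $T$, joined in the same pattern, and put $K_i'=T'\cup W_i$. Then $K_0'\le K_1'$, and the quotient of $G(K_1')$ by the loops of the bands is
$$\big(G(K'_0)*\langle x_1,\dots,x_k\rangle\big)\big/\big(x_j=w_jm_jw_j^{-1},\ j=1,\dots,k\big).$$
Here the $m_j$ and the meridian letters denote the standard meridians of $W_0$. In this quotient the meridian-longitude pairs of $K'_0$ and $K'_1$ are conjugate.
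\end{lem}

\begin{proof}
Once the loops are trivial, the two edges of each band have the same color, and passing under a band has no effect. The Wirtinger relations along the $j$th band then say $x_j=w_jm_jw_j^{-1}$. This is the usual presentation of the group of the exterior of the concordance \cite{Gordon}. The two peripheral tori are parallel in its boundary.
\end{proof}

Call the words \emph{padded} if each of them contains every unknown, and every letter $x_i^{\pm1}$ is followed along its band by a meridian letter.

\begin{lem}\label{borel}
Suppose the words are padded. Let $\varphi$ be an $SL(2,\CC)$ representation of $G(W_1)$ whose meridians have distinct eigenvalues. Suppose the colors at the endpoints all preserve a line $\ell$, and that the colors at the two ends of each strand of $W_0$ have the same eigenvalue on $\ell$. Then either the loops of all the bands are trivial, or $\varphi$ preserves $\ell$.
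\end{lem}

\begin{proof}
The edges of the $j$th band start with the colors of the two ends of $s_j$. So its initial loop is unipotent and fixes $\ell$. We claim that every loop of every band fixes $\ell$. We check this in the order in which the bands were drawn. There is nothing to check for a band with trivial loop, so consider a band whose loop is a nontrivial unipotent. Such a loop has exactly one invariant line.

Passing under a hook or under an earlier piece of band conjugates the loop by an element preserving $\ell$. Suppose the band passes under an arc of some $U_i$ with color $x$. When it next crosses over a hook, its loop $Z$ has invariant line $bx^{\pm1}\ell$, where $b$ preserves $\ell$. Now $Z^{\pm1}$ conjugates the color at one end of this hook to the color at the other end, and these colors have the same eigenvalue on $\ell$. Therefore $Z\ell=\ell$. It follows that $x\ell=\ell$, and the claim is proved.

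If some band has a nontrivial loop, the same argument shows that every $U_i$ has an arc whose color preserves $\ell$, since that band passes under every $U_i$. Apart from the short arcs lying between the two edges of a band, successive arcs of $U_i$ have colors conjugate by loops of bands. So all these colors preserve $\ell$. Hence so do the colors along the edges of the bands, and finally those of the short arcs.
\end{proof}

\section{An equation with no solution}\label{sec:eq}

\begin{lem}\label{nosol}
Let $a,u\in PSL(2,\CC)$ satisfy $u^6\neq1$ and
\begin{equation}\label{rels}
[u,aua^{-1}]=1,\qquad (a^2ua^{-2})\,u=aua^{-1}.
\end{equation}
Put $c=u^{-1}a$. Then no $y\in PSL(2,\CC)$ satisfies
\begin{equation}\label{theeq}
y=(cy)\,a\,(cy)^{-1}.
\end{equation}
\end{lem}

\begin{proof}
Suppose first that $u$ is not parabolic. Since $u^2\ne 1$, its centralizer is a torus, so $aua^{-1}=u^{\pm1}$. Then \eqref{rels} gives $u^2=u^{\pm1}$, contradicting $u^6\ne1$.

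So $u$ is parabolic, and as a M\"obius transformation we may take $u(\xi)=\xi+1$. By \eqref{rels}, $a$ fixes $\infty$ and has the form $\xi\mapsto q\xi+\text{const}$ with
$$q^2-q+1=0.$$
After conjugating by a translation, $a(\xi)=q\xi$ and $c^{-1}(\xi)=(\xi+1)/q$.

Equation \eqref{theeq} says $c^{-1}yc=yay^{-1}$. A solution $y$ is conjugate to $a$, so it has distinct fixed points $p$ and $p'$, at which its derivative is $q$ and $q^{-1}$ respectively. Comparing the fixed points of the two sides gives
$$y(0)=c^{-1}(p),\qquad y(\infty)=c^{-1}(p').$$
If $p=\infty$, then $y(0)=\infty=y(\infty)$, which is impossible. If $p'=\infty$, then $y(0)=(1-q)p$, so that $p+1=q(1-q)p=p$, which is also impossible.

Thus $p$ and $p'$ are finite, and
$$(y(\xi)-p)(\xi-p')=q(\xi-p)(y(\xi)-p').$$
Setting $\xi=\infty$ and then $\xi=0$ gives
$$p'+1-qp=q(p'+1-qp'),\qquad (p+1-qp)p'=qp(p+1-qp').$$
Using $q^2-q+1=0$, these become $qp=1-q$ and $p'=qp(p+1)$. The first says $q(p+1)=1$, so the second says $p'=p$. This is a contradiction.
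\end{proof}

We next realize the coefficients of \eqref{theeq} in a quotient of a knot group. For a commutative ring $R$, let $E_2(R)$ be the group generated by the matrices
$$e_+(r)=\begin{pmatrix}1&r\\0&1\end{pmatrix},\qquad e_-(r)=\begin{pmatrix}1&0\\r&1\end{pmatrix},\qquad r\in R.$$

\begin{lem}\label{E2}
Suppose $R$ is generated as a ring by finitely many units and their inverses, and that $6$, $M$, and $M^4-1$ are units of $R$. Then $E_2(R)$ is finitely generated. It is normally generated by $D=\diag(M,M^{-1})$, and also by $e_+(6)$.
\end{lem}

\begin{proof}
For a unit $v$, put
$$w(v)=e_+(v)e_-(-v^{-1})e_+(v)=\begin{pmatrix}0&v\\-v^{-1}&0\end{pmatrix}.$$
Then $\diag(v,v^{-1})=w(v)w(-1)$ lies in $E_2(R)$, and it conjugates $e_\pm(r)$ to $e_\pm(v^{\pm2}r)$. The ring $R$ is a finite module over the subring generated by the squares of the given units and their inverses. This gives finite generation.

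A normal subgroup containing $D^2$ contains $[D^2,e_\pm(r)]=e_\pm((M^{\pm4}-1)r)$ for every $r$, so it is the whole group. A normal subgroup containing $e_+(6)$ contains $w(6)e_+(6)w(6)^{-1}=e_-(-1/6)$. Hence it contains $w(6)$, and so it contains $[D,w(6)]=D^2$.
\end{proof}

\begin{prop}\label{base}
Let $J$ and $P_1,\dots,P_s$ be as in Theorem \ref{main}, with $s\geq 1$. There are a subring $R\subset\CC^s$, a knot $K$, and a surjection $\rho:G(K)\to\Gamma=E_2(R)$ with the following properties.
\begin{enumerate}
\item The $i$th coordinate of $\rho$ is a representation with eigenvalues $(M,L_i)$, where $M$ is transcendental and $P_i(M,L_i)=0$.
\item The group $\Gamma$ contains elements $a,u$ satisfying \eqref{rels}, and $u^6$ normally generates $\Gamma$.
\end{enumerate}
\end{prop}

\begin{proof}
The set $E(J)$ contains all but finitely many points of each curve $\{P_i=0\}$, and $M$ is nonconstant on each of these curves. So for a suitable transcendental $M$ there are representations of $G(J)$ sending a meridian $m$ to $D$ and its longitude to $\diag(L_i,L_i^{-1})$, where $P_i(M,L_i)=0$. Assemble them into $\rho_J:G(J)\to SL(2,\CC^s)$.

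Every element of $SL(2,\CC^s)$ is a product of elementary matrices, and every element of $\CC^s$ is a sum of two units. Hence there is a subring $R\subset\CC^s$ as in Lemma \ref{E2} which contains $\zeta=e^{\pi i/6}$ and satisfies $\rho_J(G(J))\subset E_2(R)$. The elements $a=\diag(\zeta,\zeta^{-1})$ and $u=e_+(1)$ satisfy (2).

The rest is the construction of Gonz\'alez-Acu\~na and Johnson \cite{GA,Johnson}. By Lemma \ref{E2}, $\Gamma$ is generated by finitely many conjugates $X_j=\gamma_jD\gamma_j^{-1}$. Write $\gamma_j$ as a word $w_j$ in these generators. Apply Section \ref{fusion} to $J$, with these words and with every $m_j$ equal to $m$, and call the resulting knot $K$. By Lemma \ref{group}, $\rho_J$ and the assignment $x_j\mapsto X_j$ define a surjection $G(K)\to\Gamma$ satisfying (1).
\end{proof}

\section{Generic twisting}\label{sec:twist}

A set of \emph{marks} for a knot or tangle is an ordered collection of circles $c_1,\dots,c_N$ bounding disjoint disks, each of which meets the knot or tangle in two points of opposite sign. Given positive integers $\mathbf n=(n_1,\dots,n_N)$, we insert $n_i$ full twists at the $i$th disk.

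Let $K$ be a knot with marks, and let $K(\mathbf n)$ be the twisted knot. Let $X$ be the exterior of $K\cup c_1\cup\dots\cup c_N$, with meridian-longitude pairs $(\mu_0,\lambda_0)$ for $K$ and $(\mu_i,\lambda_i)$ for $c_i$. We choose the handedness of the twists so that $G(K(\mathbf n))$ is the quotient of $\pi_1(X)$ by the elements $\mu_i\lambda_i^{n_i}$, $1\le i\le N$. All linking numbers vanish, so $(\mu_0,\lambda_0)$ is also the preferred pair for $K(\mathbf n)$. By the trace of a mark we mean the trace of $\lambda_i$.

Let $V$ be the variety of tuples $(\varphi,\ell_0,\dots,\ell_N)$, where $\varphi:\pi_1(X)\to SL(2,\CC)$ is a representation and $\ell_i$ is a line preserved by $\varphi(\mu_i)$ and $\varphi(\lambda_i)$. The eigenvalues on $\ell_i$ define regular functions $M_i,L_i$ on $V$. The next lemma is well known; compare \cite{NZ,Goldman,CCGLS}.

\begin{lem}\label{isotropy}
The form $\sum_{i=0}^N d\log M_i\wedge d\log L_i$ pulls back to zero under every holomorphic map from a bidisk to $V$.
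\end{lem}

\begin{proof}
The two partial derivatives define classes in $H^1(X;\mathfrak{sl}_2)$, with coefficients twisted by $\varphi$. Their cup product with respect to the trace form lies in $H^2(X;\CC)$, so it vanishes on $[\partial X]$. On the $i$th boundary torus, use $\ell_i$ to conjugate the family locally into upper triangular form. This changes the cocycles by coboundaries. The trace form on upper triangular matrices involves only the diagonal entries. So, up to a universal nonzero factor, this torus contributes $d\log M_i\wedge d\log L_i$.
\end{proof}

The next argument is in the spirit of the theory of anomalous subvarieties \cite{BMZ}, but uses only elementary algebraic geometry.

\begin{prop}\label{generic}
Let $\mathcal P\subset(\CC^*)^2$ be an algebraic curve. There are primes $n_1<\dots<n_N$ with the following property. If an irreducible component of $\mathcal P$ lies in the closure of $E(K(\mathbf n))$, then there is an irreducible algebraic family of representations of $G(K(\mathbf n))$ whose eigenvalue pairs $(M,L)$ are dense in that component, and on which every mark has constant trace.
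\end{prop}

\begin{proof}
Let $V_0\subset V$ be defined by $(M_0,L_0)\in\mathcal P$. Suppose that $n_1,\dots,n_{j-1}$ have been chosen, and let $V_{j-1}\subset V_0$ be defined by $\varphi(\mu_i\lambda_i^{n_i})=1$ for $1\le i<j$. For $b\in(\CC^*)^{2(N-j)}$, let $F_b\subset V_{j-1}$ be the set on which $(M_i,L_i)_{i>j}=b$. Let $\Sigma_b$ be the image of $F_b$ under $(M_j,L_j)$.

For each $i\neq j$, the map $(M_i,L_i)$ sends $F_b$ into a curve or a point. So Lemma \ref{isotropy} shows that $d\log M_j\wedge d\log L_j$ vanishes on $F_b$. Therefore $\dim\Sigma_b\le1$.

The sets $\Sigma_b$ are the fibers of a single constructible set. Write that set as a finite union of locally closed sets. A nonempty fiber of one of these pieces is open in the zero set of the specialized defining equations, and so those equations do not all vanish identically. Hence there is a number $d_j$, independent of $b$, such that $\Sigma_b$ lies in a plane curve of degree at most $d_j$.

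Choose a prime $n_j$ larger than $d_j$ and than the primes already chosen. The curve $M_jL_j^{n_j}=1$ is irreducible of degree $n_j+1$, so it meets every $\Sigma_b$ in a finite set.

Now let $Z\subset V_N$ be irreducible. If $(M_i,L_i)$ is constant on $Z$ for all $i>j$, then $Z$ lies in one of the sets $F_b$ of step $j$. So $(M_j,L_j)$ takes finitely many values on $Z$, and is therefore constant. By downward induction, every mark has constant trace on $Z$.

Finally, $E(K(\mathbf n))\cap\mathcal P$ is the image of $V_N$ under $(M_0,L_0)$. So some irreducible component of $V_N$ is the required family.
\end{proof}

\section{Tangles which impose relations}\label{sec:clamp}

\subsection{The clamp}
Start with two antiparallel vertical strands, and push a finger of the right strand toward the left strand. Let $\alpha$ be a horizontal circle around the left strand and the tip of the finger. Let $\beta$ be a circle around the two legs of the finger. We call this marked tangle a \emph{half clamp}. Twisting turns it into a rational tangle: a vertical twist box, whose two right-hand ends feed into a horizontal twist box. Each strand still runs from top to bottom on its own side.

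A \emph{clamp} consists of two half clamps, one above the other. Let $x,y$ be the colors at the top of a twisted clamp. We say that a representation is \emph{locked} on the clamp if
\begin{enumerate}
\item[(L1)] $\tr(xy^{-1})=2$;
\item[(L2)] every line preserved by $x$ and $y$ is preserved by all colors in the clamp;
\item[(L3)] if $x=y$, then all colors in the clamp equal $x$.
\end{enumerate}

\begin{lem}\label{lock}
Twist a clamp by distinct primes. Consider an irreducible algebraic family of representations of its group in which all meridians have the same trace $t$. Suppose that $t$ is nonconstant and that the four marks have constant trace. Then every member of the family with $t$ transcendental is locked.
\end{lem}

\begin{proof}
Consider one half clamp, with $n$ twists along $\alpha$. Let $v_1,v_2$ be the colors at the top of its vertical box, let $z$ be their loop, and let $\tau=\tr z$, which is the trace of $\alpha$. The colors at the bottom of this box are the conjugates of $v_1,v_2$ by $z^{n}$, after replacing $z$ by $z^{-1}$ if necessary. So the trace of $\beta$ is $\tr[v_2,z^n]$.

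Let $S_n$ be the Chebyshev polynomials for which $z^n=S_n(\tau)z-S_{n-1}(\tau)I$. Since $\tr[A,B]-2=-\det(AB-BA)$ in $SL(2,\CC)$, Equation \eqref{comm} gives
$$\tr[v_2,z^n]-2=S_n(\tau)^2(\tau-2)(\tau+2-t^2).$$
The left side and $\tau$ are constant on the family, and $t$ is not. Hence $\tau=2$ or $S_n(\tau)=0$. From now on fix a member of the family with $t=M+M^{-1}$ transcendental.

Suppose $\tau=2$. By \eqref{comm}, $v_1$ and $v_2$ have a common eigenline $\ell$. Their eigenvalues on $\ell$ agree, since $M^2+M^{-2}\ne2$. All colors in the half clamp are obtained from $v_1,v_2$ by repeated conjugation, so they all have this same eigenvalue on $\ell$. In particular (L1) holds for the half clamp.

Place $\ell$ at $\infty$. The colors are then affine maps with a common multiplier $q=M^{\pm2}$, and each is determined by its finite fixed point. Let $v_1$ fix $0$ and let $v_2$ fix $p$. A Wirtinger relation replaces a fixed point $p_1$ by $q^{\pm1}p_1+(1-q^{\pm1})p_2$, where $p_2$ is the fixed point of the overarc. So the top left color is $v_1$, and the top right color fixes $f(q)p$ for some $f\in\ZZ[q^{\pm1}]$ with $f(1)=1$. As $q$ is transcendental, $f(q)\neq0$. If $p=0$, all colors are equal. If $p\ne0$, the two top colors are different and $\ell$ is their only common eigenline. Thus (L2) and (L3) hold for the half clamp.

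Suppose instead that $S_n(\tau)=0$. Then $\tau\ne\pm2$ and $z^n=\pm I$. The horizontal box is then monochrome, and the half clamp has colors $v_1,v_2$ both at its top and at its bottom. So its external loop is $z$.

The two halves of the clamp have the same external loop. If one of them is in the second case, that loop does not have trace $2$, so the other is also in the second case. Then $z^n=\pm I$ for two distinct primes $n$. This gives $z=\pm I$, contradicting $\tau\ne\pm2$. So both halves have $\tau=2$, and the lemma follows by applying the first case to each in turn.
\end{proof}

\subsection{Testing a strand}
Take an antiparallel pair of vertical strands, with a third strand to its right. Put a zigzag in the third strand, so that just below its local maximum one sees, from left to right: the pair, the two legs of the maximum, and the segment coming from the top. That segment joins the right leg at the local minimum.

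Between the maximum and the minimum, do three things. Let the left leg make one full turn around the pair, put a clamp on the two legs, and then undo the turn. We call this marked tangle a \emph{test}. If the marks are ignored, it is isotopic to the trivial 3-stranded braid.

\begin{lem}\label{test}
Let $\varphi$ be a representation of a twisted test which is locked on the clamp. Let $z$ be the loop of the pair at the top.
\begin{enumerate}
\item If $z=I$, then the bottom colors equal the top colors, and all colors are words in the top colors.
\item If $z$ is a nontrivial unipotent and the top colors of the pair preserve its line $\ell$, then all colors preserve $\ell$, and the loop of the pair at the bottom is again a nontrivial unipotent.
\end{enumerate}
\end{lem}

\begin{proof}
Let $h$ be the color of the maximum. The turn conjugates the color of the left leg by $(zh^{\pm1})^{\pm1}$ and does not affect the right leg. So the colors $h',h$ at the top of the clamp satisfy $\tr(h'h^{-1})=\tr[z,h]$.

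If $z=I$, then $h'=h$. The clamp is monochrome by (L3), and the two turns cancel. This proves (1).

In case (2), (L1) says that $h$ shares an eigenline with $z$, so $h$ preserves $\ell$. Then all colors on the pair and the legs above the clamp preserve $\ell$. By (L2) so do the colors in the clamp, and hence those below it. This includes the segment coming from the top, which has the color of the minimum. The loop of the pair changes only by conjugation.
\end{proof}

\subsection{Imposing relations}

\begin{prop}\label{force}
Let $T$ be a tangle and let $(y_1,y_1'),\dots,(y_r,y_r')$ be pairs of meridians of $T$. There is a set of marks for $T$, consisting of clamps, with the following properties.
\begin{enumerate}
\item Every homomorphism from $G(T)$ which takes the same value on $y_j$ and $y_j'$ for all $j$ kills every mark.
\item Let $T^*$ be obtained by twisting along the marks. Let $\varphi$ be a representation of $G(T^*)$ whose meridians have eigenvalues $M^{\pm1}$ with $M^2\ne1$, and which is locked on every clamp. Then one of the following holds.
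\begin{enumerate}
\item[(a)] There is a representation $\varphi_0$ of $G(T)$, with the same image and the same boundary values as $\varphi$, such that $\varphi_0(y_j)=\varphi_0(y_j')$ for all $j$.
\item[(b)] The representation $\varphi$ preserves a line $\ell$. For each $j$, the meridians of the two strands carrying $y_j$ and $y_j'$ have the same eigenvalue on $\ell$.
\end{enumerate}
\end{enumerate}
\end{prop}

\begin{proof}
Choose $\Omega$ as in Lemma \ref{balls}(2) for the meridians $y_j,y_j'$. Draw $\Omega\cap T$ as a family of vertical strands, with the strands of $y_j$ and $y'_j$ adjacent and antiparallel. For each $j$, form a \emph{block} on all of these strands, as follows.
\begin{itemize}
\item Move the $j$th pair to the far left, over the other strands, and put a clamp on it.
\item Test the strand immediately to the right of the pair, and then move the pair over that strand. Repeat until every strand has been tested.
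\item Undo all of these moves of the pair.
\end{itemize}
Stack the $r$ blocks in $\Omega$. If the marks are ignored, the result is isotopic to $T$.

In $G(T)$, each mark $\beta$ is trivial. Each mark $\alpha$ in the $j$th block lies in the normal closure of $y_j^{-1}y_j'$. This proves (1).

For (2), consider the $j$th block, and let $x,y$ be the top colors of its pair. If $x=y$, then (L3) and Lemma \ref{test}(1) show that the bottom colors of the block equal its top colors, and that all its colors are words in these. Call such a block \emph{passive}.

If $x\ne y$, then by (L1) and \eqref{comm} they have the same eigenvalue on some line $\ell$, and their loop is a nontrivial unipotent. By (L2) and repeated use of Lemma \ref{test}(2), every color in the block preserves $\ell$. Call such a block \emph{active}. The top colors of an active block generate a group containing a nontrivial unipotent, and so do its bottom colors. So $\ell$ is the only line preserved by either set of colors.

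If all blocks are passive, the restriction of $\varphi$ to the outside of $\Omega$ extends over the original trivial tangle. This gives (a).

Otherwise some block is active, with line $\ell$. A neighboring block is either passive, or active with the same line, since the two blocks share a cross-section. In either case its colors preserve $\ell$, and $\ell$ is the only invariant line of its far cross-section. Continuing in this way, all colors in $\Omega$ preserve $\ell$. By the choice of $\Omega$, so does all of $\varphi$.

In this case the eigenvalue of a meridian on $\ell$ depends only on its strand. If the two strands of the $j$th pair had different eigenvalues, the loop at the first clamp of the $j$th block would have trace $M^2+M^{-2}\neq2$, contrary to (L1). This gives (b).
\end{proof}

\section{Ribbon concordances which lose factors}\label{sec:proof}

\begin{thm}\label{main}
Let $J$ be any knot, and let $P_1,\dots,P_s$ be the irreducible factors of $A_J$ which involve $L$, other than $L-1$. There are knots $K_0\le K_1$ such that every $P_i$ divides $A_{K_0}$ and no $P_i$ divides $A_{K_1}$.
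\end{thm}

\begin{proof}
We may assume $s\ge1$. Take $K$, $\rho:G(K)\to\Gamma$, $a$, and $u$ from Proposition \ref{base}. Choose lifts $\tilde a,\tilde u\in G(K)$ of $a,u$, and put $\tilde c=\tilde u^{-1}\tilde a$.

\medskip
\noindent{\em The bands.}
Write $\tilde a=m_1^{\epsilon_1}\cdots m_k^{\epsilon_k}$ with the $m_j$ meridians and $\epsilon_j=\pm1$, and write $\tilde c$ as a word in meridians. Put
$$y=x_1^{\epsilon_1}\cdots x_k^{\epsilon_k},\qquad w_1=\dots=w_k=\tilde c\,y.$$
Insert cancelling pairs of meridian letters so that these words are padded. Section \ref{fusion} then gives tangles $W_0$, $W_1$, and $T$, with $K=T\cup W_0$. The relations $x_j=w_jm_jw_j^{-1}$ imply
\begin{equation}\label{implied}
y=(\tilde cy)\,\tilde a\,(\tilde cy)^{-1}.
\end{equation}

\medskip
\noindent{\em The marks.}
Fix a finite set $\mathcal G$ of meridians generating $G(K)$. Since $\rho$ is onto and $u^6$ normally generates $\Gamma$, for each $g\in\mathcal G$ there is a product $p_g$ of conjugates of $\tilde u^{\pm6}$ with $\rho(p_g)=\rho(g)$. Let $\mathcal R\subset\ker\rho$ consist of the elements $g^{-1}p_g$, together with the two relators \eqref{rels} written in $\tilde a$ and $\tilde u$.

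The map $G(T)\to G(K)$ is onto. Lift $\mathcal R$ to $G(T)$, and lift $\mathcal G$ to meridians of $T$. Apply Proposition \ref{force} to $T$ with the following pairs:
\begin{enumerate}
\item[(i)] for each strand of $W_0$, the meridians of $T$ at its two ends;
\item[(ii)] the pairs $(g,rgr^{-1})$, for $g\in\mathcal G$ and $r\in\mathcal R$.
\end{enumerate}
The two members of each pair have the same image under $\rho$.

Regard the resulting marks as marks for the knot $T\cup W_1$. Choose the twisting numbers by Proposition \ref{generic}, applied to this knot and the curve $\mathcal P=\{P_1\cdots P_s=0\}$. Let $T^*$ be the twisted tangle and put
$$K_0=T^*\cup W_0,\qquad K_1=T^*\cup W_1.$$
Then $K_0\le K_1$ by Lemma \ref{group}.

\medskip
\noindent{\em Every $P_i$ divides $A_{K_0}$.}
Pull $\rho$ back to the exterior of $K$ and the marks. It kills the meridians of the marks, and by Proposition \ref{force}(1) it kills their longitudes. So it descends to $G(K_0)$ with the same peripheral values. Hence $(M,L_i)\in E(K_0)$.

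Since $M$ is transcendental, this is a generic point of the curve $\{P_i=0\}$ over $\overline{\QQ}$. The closure of $E(K_0)$ is defined over $\QQ$, so it contains this curve.

\medskip
\noindent{\em No $P_i$ divides $A_{K_1}$.}
Suppose that one does. Proposition \ref{generic} gives an irreducible family of representations of $G(K_1)$ whose eigenvalue pairs are dense in $\{P_i=0\}$, and on which every mark has constant trace. On this curve $M$ is nonconstant and $L$ is not identically $1$. So the family contains a representation $\varphi$ with $M$ transcendental and
$$L\ne1.$$
By Lemma \ref{lock}, $\varphi$ is locked on every clamp. Hence Proposition \ref{force}(2) applies to its restriction to $G(T^*)$.

We make one observation first. Suppose that the loops of all the bands are trivial and that $\varphi$ is reducible on $G(T^*)$. By Lemma \ref{group}, $\varphi$ then induces a representation of $G(K_0)$ with conjugate peripheral values. This representation is reducible, because $G(T^*)$ surjects onto $G(K_0)$. Thus $L=1$. So this situation does not occur.

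Suppose that alternative (b) holds, with line $\ell$. Because of the pairs (i), the restriction of $\varphi$ to $G(W_1)$ satisfies the hypotheses of Lemma \ref{borel}. By the observation, some band has a nontrivial loop. Hence $\varphi$ preserves $\ell$ on $G(W_1)$ as well as on $G(T^*)$. Then $\varphi$ is reducible and $L=1$, a contradiction.

Suppose that alternative (a) holds. Because of the pairs (i), the representation $\varphi_0$ descends to $G(K)$, and the loops of all the bands are trivial. By the observation, $\varphi_0$ is irreducible. Because of the pairs (ii), $\varphi_0(r)$ commutes with the image of $\varphi_0$ for each $r\in\mathcal R$, and so $\varphi_0(r)=\pm I$.

Let $\bar a,\bar u\in PSL(2,\CC)$ be the images of $\tilde a,\tilde u$ under $\varphi_0$. They satisfy \eqref{rels}. Moreover $\bar u^6\neq1$, since otherwise $\varphi_0(g)=\pm\varphi_0(p_g)=\pm I$ for all $g\in\mathcal G$.

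On the other hand, $\varphi$ and $\varphi_0$ agree on the standard meridians of $W_0$. By Lemma \ref{group}, the colors of the circles $U_j$ satisfy $x_j=w_jm_jw_j^{-1}$, with the meridians evaluated by $\varphi_0$. By \eqref{implied}, this yields a solution of \eqref{theeq} with coefficients $\bar a$ and $\bar u^{-1}\bar a$. This contradicts Lemma \ref{nosol}.
\end{proof}

\section{Closed manifolds and further questions}

A homology cobordism from $Y_0$ to $Y_1$ is \emph{ribbon} if it is built from $Y_0\times[0,1]$ using only 1-handles and 2-handles. Representations of $\pi_1(Y_0)$ in compact connected Lie groups extend over such cobordisms \cite{DLVW}. Our examples show that compactness is needed.

\begin{prop}
There is a ribbon homology cobordism from one integral homology sphere $Y_0$ to another, and an irreducible representation $\pi_1(Y_0)\to SL(2,\CC)$ which does not extend over it.
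\end{prop}

\begin{proof}
Carry out the construction for the trefoil, so that $R\subset\CC$ and $L_1=-M^{-6}$. The ring $R$ is finitely generated and $M$ is transcendental. By Chevalley's theorem, all but finitely many complex numbers are of the form $\sigma(M)$ for a ring homomorphism $\sigma:R\to\CC$. So for large $n$ we can choose $\sigma$ with $\sigma(ML_1^n)=1$.

The representation $\sigma\circ\rho$ of $G(K_0)$ then descends to $1/n$ surgery on $K_0$. It is irreducible, since its image contains $e_+(1)$ and $e_-(1)$. Performing $1/n$ surgery along the concordance gives a ribbon homology cobordism, whose group is a quotient of the group in Lemma \ref{group}. An extension would solve \eqref{theeq} with coefficients coming from $\sigma(a)$ and $\sigma(u)$, contrary to Lemma \ref{nosol}.
\end{proof}

We have not shown that the knots of Theorem \ref{main} can be taken to be hyperbolic. Nor does the argument address the geometric component of a hyperbolic knot, because it relies on representations with very large kernel. The following case therefore remains.

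\medskip

\noindent{\bf Question.} {\sl If $K_0\le K_1$ and $K_0$ is hyperbolic, does the factor of $A_{K_0}$ defined by the geometric component divide $A_{K_1}$?}

\medskip

Theorem \ref{main} shows that an affirmative answer would have to use some special property of that component. Lemma \ref{nosol} suggests where to look. The coefficients of our equation generate a group of Euclidean isometries containing a rank two lattice, so one can ask which cusp groups support unsolvable equations of exponent sum one.

\end{document}
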